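# Quantum minors generate the integral quantized coordinate ring in every type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected simple algebraic group. We prove that Lusztig's integral form of the quantized coordinate ring of $G$ is generated over $\mathbb Z[q^{\pm1}]$ by generalized quantum minors. Hence, over $\mathbb Z[q^{\pm1/2}]$, it equals both the Berenstein–Zelevinsky quantum cluster algebra and its upper cluster algebra, with no frozen variable inverted. This removes all restrictions on the type of $G$, the characteristic and the value of $q$ from theorems of Oya, Oya–Qin–Yakimov, Dey and Desmet–Dey.

## 1. Introduction

Let $\mathbb A=\mathbb Z[q^{\pm1}]$, and let $\mathcal O$ be Lusztig's $\mathbb A$-form of the quantized coordinate ring of $G$. For a commutative $\mathbb A$-algebra $k$, put $\mathcal O_k=\mathcal O\otimes_{\mathbb A}k$. For $k=\mathbb C$ and $q=1$, this is $\mathbb C[G]$. Let $\mathscr A\subset\mathscr U$ be the cluster algebra and upper cluster algebra of the classical seed [BFZ], or of the quantum seed [BZ], of the open double Bruhat cell. Frozen variables are not inverted.

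### Previous results

Oya [O] proved $\mathbb C[G]=\mathscr A=\mathscr U$ outside type $F_4$. The equality of the coordinate ring with $\mathscr U$ is now known in all types. It is due to Qin–Yakimov [QY] over $\mathbb Q(q^{1/2})$, and to Oya–Qin–Yakimov [OQY] over $\mathbb Z[q^{\pm1/2}]$ and its specializations.

The equality with $\mathscr A$, and generation by minors, were known over the following rings and their specializations.

| Type | Classical | Quantum |
|---|---|---|
| $A_n,B_n,C_n,D_n,E_6,E_7$ | $\mathbb Z$ [OQY] | $\mathbb Z[q^{\pm1/2}]$ [OQY] |
| $G_2$ | $\mathbb Z[1/2]$ [OQY] | $\mathbb Z[q^{\pm1/2},(q^2+1)^{-1}]$ [OQY] |
| $F_4$ | $\mathbb C$ [DD] | $\mathbb Q(q^{1/2})$ [D] |
| $E_8$ | $\mathbb Z$ [OQY] | $\mathbb Q(q^{1/2})$ [OQY] |

Desmet and Dey [DD] remark that they know no integral refinement in type $F_4$.

### New results

**Theorem 1.**

(a) *In every type, $\mathcal O$ is generated as a $\mathbb Z[q^{\pm1}]$-algebra by the generalized quantum minors $\Delta_{u\varpi_i,w\varpi_i}$.*

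(b) *In types $G_2$, $F_4$ and $E_8$, the minors of the smallest nontrivial representation suffice. These are the $\Delta_{\gamma,\delta}$ with $\gamma,\delta$ short roots.*

**Theorem 2.** *In every type, $\mathcal O_k=\mathscr A=\mathscr U$ holds for $k=\mathbb Z[q^{\pm1/2}]$ in the quantum case, and for $k=\mathbb Z$ in the classical case. For every commutative ring $k$ with a chosen unit $q^{1/2}$, the algebra $\mathcal O_k$ is generated by the specialized cluster variables and frozen variables.*

Five entries of the table are improved: the quantum cases $G_2,F_4,E_8$ and the classical cases $G_2,F_4$. In particular, all roots of unity and all characteristics are covered. The proof of Theorem 1 does not use the earlier theorems on generation by minors.

### Method

The earlier proofs for $G_2,F_4,E_8$ express the matrix coefficients of one representation in terms of minors, which introduces denominators. We argue locally instead.

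A finiteness statement reduces the problem to fields. Over a field, we reduce it to a statement about the big cell of the flag variety (§4). We check that statement on PBW generators (§5). This leaves only $q=\pm1$ in types $G_2,F_4,E_8$, which we treat geometrically (§6).

## 2. Notation and quoted results

We write $\alpha_i,\varpi_i$ $(i\in I)$ for the simple roots and fundamental weights, with Bourbaki's numbering. The symbols $P$, $P_+$, $W$, $w_0$ have their usual meaning, and $\rho=\sum_i\varpi_i$. Short roots have $(\alpha,\alpha)=2$, and in simply laced types all roots count as short. The highest short root is $\theta$. Put $d_i=(\alpha_i,\alpha_i)/2$ and $q_i=q^{d_i}$.

We call $G_2,F_4,E_8$ the *unimodular types*. In these types $P$ is the root lattice and is generated by the short roots.

Let $U$ be the quantized enveloping algebra over $\mathbb Q(q)$, with coproduct
$$E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i,\qquad K_i\mapsto K_i\otimes K_i .$$
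Let $U_{\mathbb A}$ be the $\mathbb A$-subalgebra generated by the $E_i^{(n)},F_i^{(n)},K_i^{\pm1}$. The matrix coefficients $c(\xi,v)\colon X\mapsto\xi(Xv)$ of finite-dimensional type 1 modules span an algebra, with
$$c(\xi,v)\,c(\eta,v')=c(\xi\otimes\eta,v\otimes v').$$
By definition, $\mathcal O$ consists of the elements of this algebra that map $U_{\mathbb A}$ into $\mathbb A$. It is bigraded by the weights of $\xi$ and $v$. We call the weight of $v$ the *right weight*.

### Minors and the flag algebra

For $\lambda\in P_+$, let $V(\lambda)=U_{\mathbb A}v_\lambda$ be the Weyl module, with canonical basis $B(\lambda)$. Put $S(\lambda)=\operatorname{Hom}_{\mathbb A}(V(\lambda),\mathbb A)$, with dual basis $\{b^*\}$. For $\gamma\in W\lambda$, let $v_\gamma$ be the element of $B(\lambda)$ of weight $\gamma$, and put $\xi_\gamma=v_\gamma^*$. The *minors* are
$$\Delta_{\gamma,\delta}=c(\xi_\gamma,v_\delta),\qquad \gamma,\delta\in W\lambda .$$

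If $v$ has weight $\mu$ and $E_iv=0$, put $\tau_iv=F_i^{(n)}v$, where $n=\langle\mu,\alpha_i^\vee\rangle$. On any finite-dimensional $U$-module this defines a linear bijection $\ker E_i\to\ker F_i$. The coproduct formula for divided powers [L1, 3.1.5] gives
$$\tau_i(v\otimes v')=\tau_iv\otimes\tau_iv'\qquad\text{if }E_iv=E_iv'=0. \tag{2.1}$$
If $\langle\gamma,\alpha_i^\vee\rangle\ge0$, then $E_iv_\gamma=0$ and $\tau_iv_\gamma=v_{s_i\gamma}$. Hence the natural map $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ sends $v_{w(\lambda+\mu)}$ to $v_{w\lambda}\otimes v_{w\mu}$.

The duals of these maps make $S=\bigoplus_\lambda S(\lambda)$ an algebra in which $\xi_{w\lambda}\xi_{w\mu}=\xi_{w(\lambda+\mu)}$. For each $w\in W$, the map
$$S\to\mathcal O,\qquad \xi\mapsto\xi[w]:=c(\xi,v_{w\lambda})\quad(\xi\in S(\lambda)),$$
is an algebra homomorphism. It is injective for $w=e$. In particular,
$$\Delta_{u\lambda,w\lambda}\Delta_{u\mu,w\mu}=\Delta_{u(\lambda+\mu),w(\lambda+\mu)}. \tag{2.2}$$

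Let $R\subset\mathcal O$ be the $\mathbb A$-subalgebra generated by the minors. By (2.2), it is generated by the $\Delta_{u\varpi_i,w\varpi_i}$. Let $R_k$ be the image of $R\otimes k$ in $\mathcal O_k$, so that
$$(\mathcal O/R)\otimes_{\mathbb A} k=\mathcal O_k/R_k .$$
On all other objects, a subscript $k$ denotes base change.

We use two symmetries.

* The anti-involution $K_i\mapsto K_i$, $E_i\mapsto q_iK_iF_i$, $F_i\mapsto q_iK_i^{-1}E_i$ preserves $U_{\mathbb A}$ and the coproduct. Extremal vectors have norm $1$ for the associated contravariant form [L1, §19.1]. So it induces an algebra automorphism of $\mathcal O$, called *transposition*, with $\Delta_{\gamma,\delta}\mapsto\Delta_{\delta,\gamma}$.
* The antipode $\mathsf a$ sends $\Delta_{\gamma,\delta}$ to a multiple of $\Delta_{-\delta,-\gamma}$, by comparison of weights in the dual module. The multiple lies in $\mathbb A$, because every minor takes the value $1$ on some element of $U_{\mathbb A}$.

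### Quoted results

**(F1)** The algebra $\mathcal O$ is a Hopf algebra over $\mathbb A$ with bijective antipode. If $k$ is a field, then $\mathcal O_k$ is a domain [OQY, §2.3]. If $k$ is algebraically closed and $q\mapsto1$, then $\mathcal O_k$ is the coordinate ring of the simply connected group $G_k$ of the given type, and the $V(\lambda)_k$ are its Weyl modules [L2, §4].

**(F2)** *We have $\mathcal O=S[w_0]\,S[e]$, where the right side denotes the span of products.*

This follows from [L1, §23.3]. The vector $v_{w_0\lambda}\otimes v_\mu$ generates $V(\lambda)\otimes V(\mu)$ over $U_{\mathbb A}$. Its annihilator in $U$ is the left ideal generated by the weight relations and by powers of the $E_i,F_i$, whose exponents grow with $\lambda,\mu$. So an element of $\mathcal O$ of right weight $\nu$ equals $c(\phi,v_{w_0\lambda}\otimes v_\mu)$ for large $\lambda,\mu$ with $w_0\lambda+\mu=\nu$, and $\phi\in S(\lambda)\otimes S(\mu)$.

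**(F3)** *Let $\lambda=\lambda_1+\dots+\lambda_n$ with $\lambda_j\in P_+$. Let $\mathcal C\cong B(\lambda)$ be the component of the crystal $B(\lambda_1)\otimes\dots\otimes B(\lambda_n)$ containing $v_{\lambda_1}\otimes\dots\otimes v_{\lambda_n}$. Then the products $b_1^*\cdots b_n^*$ with $b_1\otimes\dots\otimes b_n\in\mathcal C$ form an $\mathbb A$-basis of $S(\lambda)$. In particular, $S(\lambda)S(\mu)=S(\lambda+\mu)$.*

Indeed, the canonical basis of $V(\lambda_1)\otimes\dots\otimes V(\lambda_n)$ differs from the product basis by a unitriangular matrix with off-diagonal entries in $q^{-1}\mathbb Z[q^{-1}]$ [L1, §27.3]. By [L1, 27.1.7], $B(\lambda)$ maps onto a subset of this canonical basis. Reducing at $q=\infty$ shows that this subset is indexed by $\mathcal C$. So the pairing between the stated products and $B(\lambda)$ is a principal submatrix of a unitriangular matrix.

**(F4)** *If $(i_1,\dots,i_\ell)$ is a reduced word for $w_0$, every element of the crystal $B(\lambda)$ has the form $\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_\ell}^{a_\ell}v_\lambda$* [Ka, §3.2].

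The facts we need about PBW bases are recalled in §5.

## 3. Three lemmas over $\mathbb Z[q^{\pm1}]$

### A Laplace expansion

For $J\subset I$, let $W_J$ be the corresponding parabolic subgroup. Let $W^J$ be the set of shortest representatives of the cosets $xW_J$.

**Lemma 3.1.** *Let $\lambda,\lambda',\mu\in P_+$. Assume that $W_J$ fixes $\mu$, that $\mu-\lambda'\in W_J\lambda$, and that $\langle\gamma,\alpha_j^\vee\rangle\in\{0,\pm1\}$ for all $\gamma\in W_J\lambda$ and $j\in J$. For $\gamma=\lambda-\sum_j n_j\alpha_j\in W_J\lambda$, put $c_\gamma=\prod_j(-q_j)^{n_j}$.*

*Then there is a homomorphism $\psi\colon V(\mu)\to V(\lambda)\otimes V(\lambda')$ with*
$$\psi(v_{x\mu})=\sum_{\gamma\in W_J\lambda}c_\gamma\,v_{x\gamma}\otimes v_{x(\mu-\gamma)}\qquad(x\in W^J). \tag{3.1}$$
*For $u,x\in W^J$ and $\delta\in W_J\lambda$, we have*
$$c_\delta\,\Delta_{u\mu,x\mu}=\sum_{\gamma\in W_J\lambda}c_\gamma\,\Delta_{u\gamma,x\delta}\,\Delta_{u(\mu-\gamma),x(\mu-\delta)}. \tag{3.2}$$

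*Proof.* Note that $\mu-W_J\lambda=W_J\lambda'$. Consider the sum in (3.1) for $x=e$. If $j\notin J$, then $E_j$ kills every term. If $j\in J$, it kills the terms with $\langle\gamma,\alpha_j^\vee\rangle=0$. The remaining terms form pairs $\gamma,\gamma-\alpha_j$, whose images cancel because $q_jc_\gamma+c_{\gamma-\alpha_j}=0$. So the sum is a highest weight vector, and it defines $\psi$.

Now let $x=s_jx'\in W^J$ with $x'<x$. Then $x'\in W^J$, and $s_jx't>x't$ for all $t\in W_J$. So $E_j$ kills all the vectors $v_{x'\gamma}$ and $v_{x'(\mu-\gamma)}$. Applying $\tau_j$ and (2.1) proves (3.1) by induction.

By (3.1), $(\xi_{x\delta}\otimes\xi_{x(\mu-\delta)})\circ\psi=c_\delta\,\xi_{x\mu}$. Take the matrix coefficient of this functional with $v_{u\mu}$ and transpose. This gives (3.2). ∎

The basic case is $J=\{i\}$, $\lambda=\lambda'=\varpi_i$ and $\mu=\mu_i:=2\varpi_i-\alpha_i$. For $\xi,\eta\in S(\varpi_i)$, put $\xi\wedge\eta=(\xi\otimes\eta)\circ\psi\in S(\mu_i)$. Let $x\in W$ be arbitrary and let $y=xs_i$. Applying the lemma to the shorter of $x,y$ gives
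$$(\xi\wedge\eta)[x]=a\,\xi[x]\,\eta[y]+a'\,\xi[y]\,\eta[x],\qquad\{a,a'\}=\{1,-q_i\}, \tag{3.3}$$
$$\Delta_{u\mu_i,x\mu_i}\in S(\varpi_i)[y]\,R\qquad\text{for all }u\in W. \tag{3.4}$$

### An Ore property

Related Ore properties are due to Joseph for generic $q$ [J1, 9.1.10] and to Škoda in type $A$ [Š]. We need a form that survives specialization and passage to subalgebras.

**Lemma 3.2.** *Let $z=\Delta_{\lambda,w\lambda}$ or $z=\Delta_{w\lambda,\lambda}$. Every $f\in\mathcal O$ is killed by a product of operators*
$$\partial_m\colon f\mapsto zf-q^mfz\qquad(m\in\mathbb Z).$$

*Proof.* By transposition we may take $z=\Delta_{\lambda,w\lambda}$. We work over $\mathbb Q(q)$. The $\partial_m$ commute, so the elements killed by some product of them form a subspace $N(z)$.

The algebra $U$ acts on matrix coefficients from the left, through $v$, and from the right, through $\xi$. Let $D$ be the left or right action of some $E_i$ or $F_i$, and suppose $Dz=0$. The coproduct formulas give
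$$D\partial_m=q^a\partial_{m+b}D,$$
with integers $a,b$ independent of $m$. This yields the following principle.

> Let $\mathcal D$ be a set of such operators, all killing $z$, such that each $f$ is killed by all sufficiently long words in $\mathcal D$. If the joint kernel of $\mathcal D$ lies in $N(z)$, then every $f$ lies in $N(z)$.

To prove it, induct on the length of words needed to kill $f$. By induction, $Df\in N(z)$ for all $D\in\mathcal D$. So some product $\Pi$ of the $\partial_m$ satisfies $D\Pi f=0$ for all $D\in\mathcal D$. Then $\Pi f\in N(z)$, and hence $f\in N(z)$.

We now induct on the length of $w$. For $w=e$, let $\mathcal D$ consist of the left actions of the $E_i$ and the right actions of the $F_i$. By the Peter–Weyl decomposition, the joint kernel is spanned by the $\Delta_{\mu,\mu}$. These commute with $z$ by (2.2).

Suppose the claim holds for $z=\Delta_{\lambda,w\lambda}$, and let $s_iw>w$. For the left action, $\tau_i\colon\ker E_i\to\ker F_i$ is an algebra isomorphism by (2.1). It sends $z$ to $z'=\Delta_{\lambda,s_iw\lambda}$. Hence $\ker F_i\subset N(z')$. Apply the principle to $z'$ with $\mathcal D=\{F_i\}$. ∎

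The lemma remains true in every $\mathcal O_k$. A product of $n$ operators $\partial_m$ sends $f$ to $\sum_{j=0}^n e_jz^{n-j}fz^j$, where $e_0$ and $e_n$ are units. So for any subalgebra $C$ of $\mathcal O_k$ containing $z$, and any $f\in C$,
$$z^nf\in Cz\quad\text{and}\quad fz^n\in zC\qquad\text{for }n\gg0. \tag{3.5}$$
Thus the powers of $z$ satisfy both Ore conditions in $C$.

### Extremal coordinates have no base points

For generic $q$, statements of the following kind go back to Joseph [J2].

**Lemma 3.3.** *Let $\lambda\in P_+$. For all large $n$,*
$$S(n\lambda)=\sum_{\gamma\in W\lambda}\xi_\gamma\,S((n-1)\lambda)=\sum_{\gamma\in W\lambda}S((n-1)\lambda)\,\xi_\gamma .$$

*Proof.* Regard elements of the crystal $B(\lambda)^{\otimes n}$ as words. Call a word a *block* if it is a single letter or a power $v_\gamma^{\otimes m}$ with $\gamma\in W\lambda$.

By the tensor product rule, a power of $\tilde f_i$ acts on a concatenation of blocks by applying some power of $\tilde f_i$ to each block. An extremal element lies at an end of its $i$-string. So $\tilde f_i$ lowers the factors of $v_\gamma^{\otimes m}$ completely, one after another. Any nonzero $\tilde f_i^a(v_\gamma^{\otimes m})$ therefore consists of at most three blocks: a power of $v_{s_i\gamma}$, one letter, and a power of $v_\gamma$.

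By (F4), every word in the component $\mathcal C$ of $v_\lambda^{\otimes n}$ is thus a concatenation of at most $3^{\ell}$ blocks, where $\ell=\ell(w_0)$. This bound does not depend on $n$.

Apply (3.5) in $S[e]\cong S$. Each $S(m\lambda)$ has finite rank, so there is a nondecreasing function $h\ge2$ with
$$S(m\lambda)\,\xi_\gamma^{h(m)}\subset\xi_\gamma S\qquad(m\ge0,\ \gamma\in W\lambda).$$

Take a word of $\mathcal C$, and let $m_j$ be the total length of its first $j$ blocks. If $m_{j+1}<m_j+h(m_j)$ for every $j$, then $n$ is bounded in terms of $h$ and $\ell$. So for large $n$, some block has length at least $h(m)$ and is preceded by exactly $m$ letters. That block is a power of some $v_\gamma$, and the corresponding product $b_1^*\cdots b_n^*$ lies in $\xi_\gamma S$.

By (F3), this proves the first equality. The second follows by reading the words from the right. ∎

**Corollary 3.4.**

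(a) *$S$ is finitely generated, both as a left and as a right module, over the subalgebra generated by the $\xi_\gamma$.*

(b) *$\mathcal O$ is a finitely generated $R$-bimodule.*

(c) *For $\lambda\in P_+$, each of the families $(\Delta_{w\lambda,\lambda})_{w\in W}$ and $(\Delta_{\lambda,w\lambda})_{w\in W}$ generates the unit left ideal and the unit right ideal of $\mathcal O$.*

*Proof.* If $\langle\lambda,\alpha_i^\vee\rangle$ is large, then (F3) and Lemma 3.3 give $S(\lambda)=\sum_{\gamma\in W\varpi_i}\xi_\gamma S(\lambda-\varpi_i)$, and likewise on the other side. This proves (a). Part (b) follows from (a) and (F2).

For (c), apply the antipode identities to $\Delta_{n\lambda,n\lambda}$:
$$1=\sum_{b\in B(n\lambda)}\mathsf a\big(c(\xi_{n\lambda},b)\big)\,b^*[e]=\sum_{b\in B(n\lambda)}b^*[e]\;\mathsf a^{-1}\big(c(\xi_{n\lambda},b)\big).$$
For large $n$, Lemma 3.3 gives the claim for the first family. Transposition gives it for the second. ∎

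## 4. A local criterion

In §§4–6, $k$ is a field and $\zeta\in k^\times$ is the image of $q$.

Put $z_w=\Delta_{\rho,w\rho}$. By (F1) and (3.5), there are Ore localizations $R_k[z_w^{-1}]\subset\mathcal O_k[z_w^{-1}]$, and $\mathcal O_k$ embeds in the second. By (2.2), every $\Delta_{\lambda,w\lambda}$ is invertible in $R_k[z_w^{-1}]$.

**Proposition 4.1.** *If $S_k[w]\subset R_k[z_w^{-1}]$ for every $w\in W$, then $R_k=\mathcal O_k$.*

*Proof.* Fix $w$ and put $R'=R_k[z_w^{-1}]$. Call $x\in W$ *good* if

1. $S_k[x]\subset R'$, and
2. $S(\lambda)_k[x]\,R'=R'$ for all $\lambda\in P_+$.

By (F3), it suffices to check both conditions in the fundamental degrees. The element $w$ is good, by the hypothesis and the invertibility of the $\Delta_{\lambda,w\lambda}$.

Suppose $x$ is good, and let $y=xs_i$. We show that $y$ is good. Conditions 1 and 2, with Lemma 3.3, give
$$\sum_{\gamma\in W\lambda}\Delta_{\gamma,x\lambda}\,R'=R'\qquad(\lambda\in P_+). \tag{4.1}$$
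Since $y\varpi_j=x\varpi_j$ for $j\ne i$, only the degree $\varpi_i$ needs attention.

Let $\xi\in S(\varpi_i)_k$, and take $\eta=\xi_\gamma$ in (3.3). The elements $(\xi\wedge\eta)[x]$ and $\xi[x]$ lie in $R'$, and $\eta[y]$ is a minor. Hence
$$\xi[y]\,\Delta_{\gamma,x\varpi_i}\in R'\qquad\text{for all }\gamma\in W\varpi_i .$$
By (4.1), $\xi[y]\in R'$. This is condition 1 for $y$.

By (3.4), the right ideal $S(\varpi_i)_k[y]\,R'$ contains every $\Delta_{u\mu_i,x\mu_i}$. By (4.1) it equals $R'$. This is condition 2 for $y$.

So every element of $W$ is good. In particular, $S_k[e]$ and $S_k[w_0]$ lie in $R_k[z_w^{-1}]$ for every $w$. Clear denominators in the finite generating sets of Corollary 3.4(a), using right module generators for $S_k[w_0]$ and left module generators for $S_k[e]$. This gives an integer $n$ with
$$z_w^n\,S_k[w_0]\subset R_k,\qquad S_k[e]\,z_w^n\subset R_k\qquad(w\in W).$$
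Finally, Corollary 3.4(c) for $\lambda=n\rho$, together with (F2), gives
$$\mathcal O_k=\sum_{w,w'}z_w^n\,\mathcal O_k\,z_{w'}^n=\sum_{w,w'}z_w^n\,S_k[w_0]\,S_k[e]\,z_{w'}^n\subset R_k.\qquad∎$$

## 5. Checking the criterion

Let $U^-_{\mathbb A}$ be generated by the $F_i^{(n)}$, and put $U_k^-=U^-_{\mathbb A}\otimes k$. Write the coproduct of $X\in U^-_{\mathbb A}$ as $\sum X'\otimes X''K_{\nu'}^{-1}$. Here $X',X''\in U^-_{\mathbb A}$, the element $X'$ has weight $-\nu'$, and $K_{\nu'}=\prod K_i^{n_i}$ for $\nu'=\sum n_i\alpha_i$. The graded dual
$$\mathcal N=\bigoplus_\nu\mathcal N_\nu,\qquad\mathcal N_\nu=(U^-_{k,-\nu})^*,\qquad (fg)(X)=\sum f(X')g(X''),$$
is the quantized coordinate ring of the maximal unipotent subgroup.

Let $T_i=T''_{i,1}$ be Lusztig's braid operators. They act invertibly and compatibly on $U_{\mathbb A}$ and on each $V(\lambda)$. A reduced word $(i_1,\dots,i_\ell)$ for $w_0$ gives root vectors $F_{\beta_t}=T_{i_1}\cdots T_{i_{t-1}}(F_{i_t})$. We use the integrality and orthogonality of PBW bases in the following form ([L1, 38.2.3 and §41.1]; see also [Ki, §4]).

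**(F5)** *The monomials $F_{\beta_1}^{(n_1)}\cdots F_{\beta_\ell}^{(n_\ell)}$ form an $\mathbb A$-basis of $U^-_{\mathbb A}$. The dual basis element of such a monomial is, up to a unit, a product of $n_1+\dots+n_\ell$ elements dual to root vectors.*

**Lemma 5.1.** *Let $\beta$ be a positive root with $\langle\varpi_i,\beta^\vee\rangle\ne1$ for all $i$. Then the type is unimodular and $\beta=\theta$.*

*Proof.* The numbers $\langle\varpi_i,\beta^\vee\rangle$ are the coefficients of $\beta^\vee$ in the simple coroots. On the connected support $J$ of $\beta^\vee$, they lie between $1$ and the coefficients of the highest coroot of $J$. That coroot has a coefficient $1$ unless $J$ has unimodular type. So $J$ has unimodular type, which forces $J=I$.

In these types, only one simple coroot $\alpha_j^\vee$ can be subtracted from the highest coroot $\theta^\vee$ to give a coroot, and its coefficient in $\theta^\vee$ is $2$. Every other positive coroot therefore has $\alpha_j^\vee$-coefficient at most $1$. Hence $\beta=\theta$. ∎

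**Proposition 5.2.** *If the type is not unimodular, or if $\zeta^2\ne1$, then $R_k=\mathcal O_k$.*

*Proof.* **Step 1: reduction to $\mathcal N$.** For $\xi\in S(\lambda)_k$, define $\bar\xi\in\mathcal N$ by $\bar\xi(X)=\xi(Xv_\lambda)$. The map $\xi\mapsto\bar\xi$ is injective on each $S(\lambda)_k$. If $\bar\xi\in\mathcal N_\nu$ and $\eta\in S(\mu)_k$, then
$$\overline{\xi\eta}=\zeta^{-(\nu,\mu)}\,\bar\xi\,\bar\eta .$$
In particular, $\overline{\xi_\lambda\eta}=\bar\eta$.

Let $\mathcal N'$ be the span of the $\bar\eta$, where $\eta$ runs over the weight vectors of the various $S(\mu)_k$ such that $\eta[w]\in R_k$ for all $w$. This is a graded subalgebra of $\mathcal N$, and it contains every $\bar\xi_\gamma$.

It suffices to prove $\mathcal N'=\mathcal N$. Indeed, for $\xi\in S(\lambda)_k$ we can then write $\bar\xi=\sum_j\bar\eta_j$, with $\eta_j\in S(\lambda_j)_k$ as above. For sufficiently dominant $\kappa$, injectivity gives $\xi_{\kappa-\lambda}\,\xi=\sum_j\xi_{\kappa-\lambda_j}\eta_j$. So $\xi[w]\in R_k[z_w^{-1}]$ for all $w$, and Proposition 4.1 applies.

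Suppose then that $\mathcal N'_\beta\ne\mathcal N_\beta$, with $\beta$ of minimal height. Choose $0\ne X\in U^-_{k,-\beta}$ annihilated by $\mathcal N'_\beta$. By minimality, $X$ is annihilated by all products of two elements of positive degree. By (F5), $\beta$ is a root, and
$$X\text{ is a nonzero multiple of the root vector }F_\beta,\text{ for every reduced word of }w_0. \tag{5.1}$$
We derive a contradiction in each case.

**Step 2: the case $\langle\varpi_i,\beta^\vee\rangle=1$ for some $i$.** Write $F_\beta=T_x(F_j)$ with $x\alpha_j=\beta$. The vector $T_x^{-1}v_{\varpi_i}$ is a unit multiple of $v_\gamma$, where $\gamma=x^{-1}\varpi_i$. Since $\langle\gamma,\alpha_j^\vee\rangle=1$, we have $F_jv_\gamma=v_{s_j\gamma}$. So $F_\beta v_{\varpi_i}=T_xF_jT_x^{-1}v_{\varpi_i}$ is a unit multiple of $v_{s_\beta\varpi_i}$. Thus $\bar\xi_{s_\beta\varpi_i}(X)\ne0$, a contradiction.

By Lemma 5.1, we may now assume that the type is unimodular and $\beta=\theta$. By hypothesis, $\zeta^2\ne1$.

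**Step 3: types $F_4$ and $E_8$.** Choose adjacent short simple roots $\alpha_i,\alpha_j$, and $x\in W$ with $x(\alpha_i+\alpha_j)=\theta$. The roots $x\alpha_i$ and $x\alpha_j$ pair positively with the dominant weight $\theta$, so they are positive. Hence a reduced word of $x$, followed by either $i,j,i$ or $j,i,j$, extends to a reduced word of $w_0$.

Put $Y=T_x(F_i)$ and $Z=T_x(F_j)$. The first word has the consecutive root vectors
$$Y,\qquad F_\theta=ZY-qYZ,\qquad Z .$$
For the second word, the root vector of $\theta$ is
$$F'_\theta=YZ-qZY=(1-q^2)\,YZ-qF_\theta .$$
The elements $YZ$ and $F_\theta$ are distinct members of the first PBW basis. Since $\zeta^2\ne1$, the vectors $F_\theta$ and $F_\theta'$ are linearly independent in $U_k^-$. This contradicts (5.1).

**Step 4: type $G_2$.** Here $\theta=2\alpha_1+\alpha_2$, $(\alpha_1,\alpha_1)=2$ and $(\alpha_1,\alpha_2)=-3$. Write
$$X=a_0F_1^{(2)}F_2+a_1F_1F_2F_1+a_2F_2F_1^{(2)} .$$
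The components of $\sum X'\otimes X''$ with first, respectively second, factor $F_1$ must vanish. They are
$$F_1\otimes\big((\zeta^{-2}a_0+a_1)F_1F_2+(\zeta^{-1}a_1+\zeta a_2)F_2F_1\big),$$
$$\big((\zeta a_0+\zeta^{-1}a_1)F_1F_2+(a_1+\zeta^{-2}a_2)F_2F_1\big)\otimes F_1 .$$
As $X\neq0$, this forces $a_0\ne0$ and $\zeta^4=1$. So $\zeta^2=-1$, and the quantum integers specialize to $[2]=0$ and $[3]=-1$.

The zero weight space of the seven-dimensional module $V(\varpi_1)_k$ is spanned by $v^0=F_1v_{\alpha_1}$. We have $E_1v^0=[2]v_{\alpha_1}=0$ and $F_1v^0=[2]v_{-\alpha_1}=0$. The other positive divided powers kill $v^0$ for weight reasons. So $L=V(\varpi_1)_k/kv^0$ is a module, and $L^*$ is spanned by the $\xi_\gamma$ with $\gamma$ a short root.

Since $\mu_1=\varpi_2$, Lemma 3.1 gives a homomorphism $V(\varpi_2)_k\to L\otimes L$. By (3.1), it is nonzero on every extremal vector. Now
$$F_1Xv_{\varpi_2}=a_0[3]\,F_1^{(3)}F_2v_{\varpi_2}=-a_0\,v_{s_1s_2\varpi_2}.$$
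So $Xv_{\varpi_2}$ has nonzero image in $L\otimes L$. Hence $\overline{\xi_\gamma\wedge\xi_\delta}\,(X)\ne0$ for some short roots $\gamma,\delta$. But $\overline{\xi_\gamma\wedge\xi_\delta}\in\mathcal N'$ by (3.3), a contradiction. ∎

## 6. The unimodular types at $q=\pm1$

The next proof uses the fact that $t-1$ kills the zero weight space, for $t$ in the maximal torus. This is a group version of the vanishing on zero weight spaces exploited in [O] and [DD]. Using the whole formal neighbourhood of $1$ in the torus makes the argument independent of the characteristic.

**Proposition 6.1.** *If the type is unimodular and $\zeta=1$, then $R_k=\mathcal O_k$.*

*Proof.* We may assume that $k$ is algebraically closed. By (F1) and Corollary 3.4(b), the morphism $G_k\to\operatorname{Spec}R_k$ is finite. It suffices to show that it is injective on $C$-points, where $C=k[\epsilon]/(\epsilon^2)$. For then each nonempty closed fibre is a single reduced point, and Nakayama's lemma gives $R_k=\mathcal O_k$.

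Let $H$ be the maximal torus and let $V=V(\theta)_k$. The nonzero weights of $V$ are the short roots, and they are all extremal. Let $p$ be the projection onto the sum of the nonzero weight spaces along the zero weight space. Put $\pi(g)=pgp\in\operatorname{End}V$. The entries of $\pi(g)$ and of $\pi(g^{-1})$ are multiples of minors of $g$.

**Step 1: the differential of $\pi$ at $1$ is injective.** Its kernel is stable under the normalizer of $H$. So it suffices to test $\operatorname{Lie}H$ and the root spaces of the $-\alpha_j$.

The differential is injective on $\operatorname{Lie}H=\operatorname{Hom}(P,k)$, because the short roots generate $P$. For the same reason, some short root $\gamma$ has $\langle\gamma,\alpha_j^\vee\rangle$ odd. This number has absolute value at most $2$, so after changing the sign of $\gamma$ it equals $1$. Then $F_jv_\gamma=v_{s_j\gamma}$, so $pF_jp\ne0$.

Let $\mathfrak m\subset\mathcal O_k$ be the ideal of the identity. It follows that the entries of $\pi$ generate the algebra $\mathcal O_k/\mathfrak m^n$ for every $n$. Hence, for each finite-dimensional local $k$-algebra $C'$,
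$$\pi\text{ is injective on }\ker\big(G_k(C')\to G_k(k)\big). \tag{6.1}$$

**Step 2: the minors separate $C$-points.** Let $g,h\in G_k(C)$ have the same minors. Let $\mathfrak n\subset k[H]$ be the ideal of the identity. Put $C_n=C\otimes_k k[H]/\mathfrak n^n$, and let $t\in H(C_n)$ be the tautological point. On $V$ we have $t-1=p(t-1)p$. Therefore
$$\pi(gtg^{-1})=p+\pi(g)\,(t-1)\,\pi(g^{-1})=\pi(hth^{-1}).$$
Both $gtg^{-1}$ and $hth^{-1}$ reduce to the identity in $G_k(k)$. By (6.1), they are equal.

This holds for every $n$, and $\bigcap_n\mathfrak n^n=0$. So $h^{-1}g$ commutes with the tautological point of $H$ over $C\otimes_k k[H]$. The scheme-theoretic centralizer of $H$ is $H$. Hence $g=hs$ with $s\in H(C)$, and
$$\Delta_{\gamma,\varpi_i}(h)=\Delta_{\gamma,\varpi_i}(g)=\Delta_{\gamma,\varpi_i}(h)\,\varpi_i(s)\qquad(\gamma\in W\varpi_i).$$
By Corollary 3.4(c), the $\Delta_{\gamma,\varpi_i}(h)$ generate the unit ideal of $C$. So $\varpi_i(s)=1$ for all $i$, and $g=h$. ∎

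The case $\zeta=-1$ follows by a sign twist of a familiar kind (compare [L1, Chapter 33]).

**Proposition 6.2.** *If the type is unimodular and $\zeta=-1$, then $R_k=\mathcal O_k$.*

*Proof.* Let $\sigma$ be the automorphism $q\mapsto-q$ of $\mathbb Q(q)$. We construct a $\sigma$-semilinear involution of $\mathcal O$ that preserves $R$. It identifies the specializations of $\mathcal O/R$ at $q=1$ and at $q=-1$, so Proposition 6.1 finishes the proof.

Since $P$ is an even lattice, there is a bilinear form $\phi\colon P\times P\to\mathbb Z$ with
$$\phi(\mu,\nu)+\phi(\nu,\mu)=(\mu,\nu).$$
For a finite-dimensional $U$-module $M$, define $M^\sigma$ as follows. It has the same weight spaces as $M$, and scalars act through $\sigma$. On the weight $\mu$, the new $E_i$ is $(-1)^{\phi(\alpha_i,\mu)}E_i$ and the new $F_i$ is $(-1)^{\phi(\mu,\alpha_i)}F_i$. We check the relations.

* On the weight $\mu$, both $E_iF_j$ and $F_jE_i$ acquire the sign with exponent $\phi(\alpha_i,\mu)+\phi(\mu,\alpha_j)+\phi(\alpha_i,\alpha_j)$. For $i=j$ this exponent is $d_i(m+1)$, where $m=\langle\mu,\alpha_i^\vee\rangle$. The automorphism $\sigma$ multiplies $[m]_{q_i}$ by the same sign.
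* Put $n=1-\langle\alpha_j,\alpha_i^\vee\rangle$ for $i\neq j$. Up to a sign independent of $r$, the term $E_i^rE_jE_i^{n-r}$ of the Serre relation acquires the sign $(-1)^{r(\alpha_i,\alpha_j)}$. Its binomial coefficient acquires the equal sign $(-1)^{d_ir(n-r)}$. The same holds for the $F_i$.

So $M^\sigma$ is a $U$-module. Moreover, the map
$$M^\sigma\otimes N^\sigma\to(M\otimes N)^\sigma,\qquad v\otimes v'\mapsto(-1)^{\phi(\mu,\nu)}\,v\otimes v'\quad(v\in M_\mu,\ v'\in N_\nu) \tag{6.2}$$
is an isomorphism of modules. This follows by substituting in the coproduct formulas and using $(\alpha_i,\mu)=\phi(\alpha_i,\mu)+\phi(\mu,\alpha_i)$, and the same identity for $\nu$.

Define $\hat\sigma\big(c^M(\xi,v)\big)=c^{M^\sigma}(\sigma\circ\xi,v)$. Let $f$ have right weight $\mu$, and let $X$ be a monomial in the generators of $U_{\mathbb A}$. Then $\hat\sigma(f)(X)=\pm\sigma(f(X))$, with a sign depending only on $\mu$ and the monomial. Hence $\hat\sigma$ is a well-defined semilinear involution of $\mathcal O$.

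Twisting preserves each simple module up to isomorphism, and preserves its extremal vectors up to sign. So $\hat\sigma$ fixes each minor up to sign. By (6.2), it is multiplicative up to sign on bihomogeneous elements. Therefore $\hat\sigma(R)=R$. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1(a).** Put $M=\mathcal O/R$. By Propositions 5.2, 6.1 and 6.2, $M\otimes_{\mathbb A}k=0$ for every field $k$ over $\mathbb A$. By Corollary 3.4(b), $M$ is a finitely generated $R$-bimodule.

Suppose $M\ne0$. Since $\mathbb A$ is Noetherian, there is an ideal $\mathfrak p$ maximal with the property $\mathfrak pM\ne M$. It is prime, because $\mathfrak aM=\mathfrak bM=M$ implies $\mathfrak{ab}M=M$.

Take $k$ to be the fraction field of $\mathbb A/\mathfrak p$. Then $M\otimes k=0$ says that $M/\mathfrak pM$ is a torsion $\mathbb A/\mathfrak p$-module. So a single $a\in\mathbb A\setminus\mathfrak p$ kills its finitely many bimodule generators. As $a$ is central, $aM\subset\mathfrak pM$. Then $(\mathfrak p+a\mathbb A)M\ne M$, which contradicts maximality. Hence $R=\mathcal O$. ∎

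**Proof of Theorem 1(b).** In the situation of Lemma 3.1, formula (3.2) expresses every minor of $V(\mu)$ as a polynomial over $\mathbb A$ in minors of $V(\lambda)$ and $V(\lambda')$. Apply it to the following rows, in order.

| Type | $\lambda$ | $J$ | $\lambda'$ | $\mu$ |
|---|---|---|---|---|
| $G_2$ $(\theta=\varpi_1)$ | $\varpi_1$ | $\{1\}$ | $\varpi_1$ | $\varpi_2$ |
| $F_4$ $(\theta=\varpi_4)$ | $\varpi_4$ | $\{4\}$ | $\varpi_4$ | $\varpi_3$ |
| | $\varpi_4$ | $\{3,4\}$ | $\varpi_3$ | $\varpi_2$ |
| | $\varpi_4$ | $\{2,3,4\}$ | $\varpi_4$ | $\varpi_1$ |
| $E_8$ $(\theta=\varpi_8)$ | $\varpi_8$ | $\{j,\dots,8\}$, for $j=8,7,6,5$ | $\varpi_j$ | $\varpi_{j-1}$ |
| | $\varpi_8$ | $I\setminus\{1\}$ | $\varpi_8$ | $\varpi_1$ |
| | $\varpi_8$ | $I\setminus\{2\}$ | $\varpi_1$ | $\varpi_2$ |
| | $\varpi_1$ | $\{1\}$ | $\varpi_1$ | $\varpi_3$ |

In each row, $W_J\lambda$ is the set of weights of the vector representation of a Levi factor of type $A$, $C$ or $D$, and its lowest element is $\mu-\lambda'$. So the hypotheses of the lemma hold. Starting from $\theta$, we reach every fundamental weight. Now (b) follows from (a). ∎

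**Proof of Theorem 2.** We use three known facts.

1. $\mathscr A\subset\mathscr U=\mathcal O_k$ in every type, for $k=\mathbb Z[q^{\pm1/2}]$ and, at $q=1$, for $k=\mathbb Z$ [OQY, Theorems A and C].
2. The seeds attached to the double reduced words of $(w_0,w_0)$ are all related by mutations. See [QY] for the quantum case and [O, Theorem 2.3] for the classical case.
3. Every $\Delta_{u\varpi_i,w\varpi_i}$ is, up to a power of $q^{1/2}$, a cluster or frozen variable of one of these seeds [O, Lemma 2.2].

By facts 2 and 3, $R_k\subset\mathscr A$. Theorem 1 and fact 1 then give
$$\mathcal O_k=R_k\subset\mathscr A\subset\mathscr U=\mathcal O_k .$$
The last assertion of the theorem follows by base change. ∎

## References

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III: Upper bounds and double Bruhat cells*, Duke Math. J. 126 (2005).

[BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005).

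[D] A. Dey, *Generalized quantum minors generate quantized coordinate rings*, arXiv:2608.08234.

[DD] J. Desmet, A. Dey, *A note on generators of coordinate rings*, arXiv:2611.39764.

[J1] A. Joseph, *Quantum Groups and Their Primitive Ideals*, Springer, 1995.

[J2] A. Joseph, *Faithfully flat embeddings for minimal primitive quotients of quantized enveloping algebras*, Israel Math. Conf. Proc. 7 (1993).

[Ka] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).

[Ki] Y. Kimura, *Quantum unipotent subgroup and dual canonical basis*, Kyoto J. Math. 52 (2012).

[L1] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[L2] G. Lusztig, *Study of a $\mathbb Z$-form of the coordinate ring of a reductive group*, J. Amer. Math. Soc. 22 (2009).

[O] H. Oya, *A note on a cluster structure of the coordinate ring of a simple algebraic group*, arXiv:2504.09011.

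[OQY] H. Oya, F. Qin, M. Yakimov, *Integral cluster structures on quantized coordinate rings*, arXiv:2512.05228.

[QY] F. Qin, M. Yakimov, *Partially compactified quantum cluster structures on simple algebraic groups and the full Berenstein–Zelevinsky conjecture*, arXiv:2504.05134.

[Š] Z. Škoda, *Every quantum minor generates an Ore set*, arXiv:math/0604610.
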